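\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sech}{\operatorname{sech}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Chaotic Kink Motion in the $\phi^4$ Field Equation]{Separatrix Splitting and Chaotic Kink Motion in the Driven $\phi^4$ Field Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C29, 35L71, 35Q51, 37D45, 37L45}
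\keywords{$\phi^4$ model; kinks; collective coordinates; Melnikov theory; shadowing; symbolic dynamics.}

\begin{document}

\begin{abstract}
We prove that the Melnikov chaos found in collective-coordinate reductions of the driven, damped and spatially modulated $\phi^4$ model occurs in the field equation itself, posed on the real line. When the Melnikov inequality holds with a small margin, every admissible sequence of rests and hops between the pinning barriers is performed by the kink of an exact solution, defined for all time. A stroboscopic map of the field is conjugate to the shift on these sequences. The two modulation wavenumbers are arbitrary, a bias is allowed, and the damping may be as weak as any fixed power of the pinning amplitude. The shape mode and the radiation are retained in full, and they enter the criterion only through an error term of higher order. More generally, every hyperbolic orbit of the reduced equation, near the separatrix or not, is shadowed for all time by a solution of the field equation. The proof combines a reduction to arbitrary order with a space-time estimate for the wave equation linearized about a moving kink.
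\end{abstract}
\maketitle

\section{Introduction}

A kink of the $\phi^4$ equation responds to weak perturbations much as a particle does, although it carries a shape mode and is coupled to a continuum of radiation \cite{CSW,KM}. Collective-coordinate (CC) methods exploit this by replacing the field with an ordinary differential equation for the kink centre. In a periodic medium that equation is a pendulum, whose separatrix can be split by a periodic drive. Melnikov's method then predicts chaos, and predictions of this kind have been tested against simulations of the field \cite{Chacon}.

The model studied here has a periodic stiffness and a traveling-wave modulation of the nonlinearity. Gatlik, Dobrowolski, Caputo and Kevrekidis \cite{GDCK} compared several of its reductions with numerical solutions. Rothos \cite{R1} evaluated the reduced coefficients in closed form, derived a Melnikov criterion for horseshoes, and found that the shape mode affects the splitting only at second order. Those results concern the reduced systems alone, and \cite{R1} points out that the field equation on the line lacks the structure needed by existing infinite-dimensional Melnikov theory. The later paper \cite{R2} constructs time-periodic solutions of the field equation on a bounded periodic domain, which cannot carry a single kink.

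Several rigorous theories lie close to this problem. Horseshoes for forced beam and sine--Gordon equations have been obtained on bounded intervals, by perturbing a known homoclinic orbit of the partial differential equation \cite{HM,BC,Li}. Chaotic motion of pulses and fronts in parabolic systems has been studied through centre manifolds \cite{TZ,CHR}. For conservative wave equations, Stuart \cite{Stuart} justified effective kink dynamics on long finite time intervals. Mashkin \cite{M1,M2} deformed the sine--Gordon solitary manifold order by order, and obtained an invariant manifold for a class of static forcings. The closest abstract result is that of Lu and Zeng \cite{LZ}, on the persistence of homoclinic orbits of a slow system coupled to fast oscillations. To our knowledge, none of these gives chaotic motion of a kink in a wave equation on the line. Here the fast operator moves with the kink, and the bias is not square integrable. Moreover, the radiation decays more slowly than the stable direction of the reduced saddle, so normal hyperbolicity is not available.

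The main result of this work, Theorem~\ref{thm:main}, is that the criterion of \cite{R1}, with a small margin, implies chaos in the full field equation. The analysis has three parts. First, we construct a planar equation for the kink centre that is accurate to any prescribed order. This is an expansion of the kind used in \cite{M1}. Second, we prove that its hyperbolic orbits lift to exact solutions for all $t\in\R$ (Theorem~\ref{thm:lift}). The main new ingredient is the linear estimate of Proposition~\ref{prop:linear}. It separates slow motion from oscillation by temporal frequency, and therefore tolerates very weak damping. Third, we apply the functional-analytic form of Melnikov's method, due to Chow, Hale and Mallet-Paret \cite{CHM} and Palmer \cite{Palmer}, with explicit control of the hyperbolicity.

Section~\ref{sec:model} fixes the model and the parameter window. The reduction is carried out in Sec.~\ref{sec:cc} and justified in Sec.~\ref{sec:lift}. Section~\ref{sec:melnikov} treats separatrix splitting and symbolic dynamics, and Sec.~\ref{sec:concl} discusses the scope of the results.

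\section{The driven and modulated field equation}\label{sec:model}

With $f(\phi)=\phi^3-\phi$, the equation of \cite{GDCK,R1} is
\begin{equation}\label{eq:pde}
\phi_{tt}+\eta\phi_t-(F\phi_x)_x+\lambda f(\phi)=-\Gamma,\qquad
F=1+\eps_1\sin qx,\quad \lambda=1+\eps_2\sin(kx-\omega t),
\end{equation}
for $x\in\R$. The wavenumbers $q,k>0$ are fixed and need not be commensurate. The unperturbed kink is $\phi_K(y)=\tanh(y/\sqrt2)$, with mass $M=\int\phi_K'^2\,dy=2\sqrt2/3$. The operator $L_K=-\partial_y^2+f'(\phi_K)$ has spectrum $\{0,\frac32\}\cup[2,\infty)$, and its kernel is spanned by $\phi_K'$ \cite{CSW}.

The pinning frequency is of order $\sqrt{\eps_1}$, so we set
\[
\eps_1=\eps^2,\quad \eta=\eps\delta,\quad \eps_2=\eps^2b,\quad \Gamma=\eps^2\gamma,\quad \omega=\eps\nu,\quad \tau=\eps t .
\]
Then \eqref{eq:pde} reads
\begin{equation}\label{eq:scaled}
E(\phi):=-\phi_{xx}+f(\phi)+\eps^2\big[\phi_{\tau\tau}+\delta\phi_\tau-(\sin(qx)\phi_x)_x+b\sin(kx-\nu\tau)f(\phi)+\gamma\big]=0 .
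\end{equation}
Two constants $C_0\ge1$ and $r\in\mathbb N$, both arbitrary, delimit the parameter window.
\begin{enumerate}
\item[(H1)] \emph{Bounded scaled parameters.} $0\le b\le C_0$, $\ \delta,|\gamma|\le C_0$ and $C_0^{-1}\le\nu\le C_0$.
\item[(H2)] \emph{Damping not smaller than every power.} $\delta\ge\eps^r$.
\end{enumerate}
The scaled parameters may depend on $\eps$. The letters $C,c$ denote positive constants that depend only on $q,k,C_0,r$ and the order $N$ of the reduction. With $T=2\pi/\nu$, the equation is invariant under
\begin{equation}\label{eq:sym}
(x,\tau)\mapsto(x,\tau+T),\qquad (x,\tau)\mapsto\Big(x+\frac{2\pi}q,\ \tau+\frac kq\,T\Big).
\end{equation}

For $\Gamma\ne0$ the states $\pm1$ are no longer solutions, so we impose no limits at infinity. The phase space $\mathcal E$ consists of the pairs $(\phi,\phi_t)$ with finite norm $\sup_a\|(\phi,\phi_t)\|_{(H^1\times L^2)(a,a+1)}$. This norm controls $\sup|\phi|$. Continuity always refers to the topology of $H^1_{\rm loc}\times L^2_{\rm loc}$. An \emph{entire solution} is a weak solution for which $t\mapsto(\phi,\phi_t)\in\mathcal E$ is bounded and continuous on $\R$. By finite propagation speed and Gronwall's inequality, it is determined by its state at any one time.

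\section{Collective-coordinate reduction to arbitrary order}\label{sec:cc}

\subsection{The effective equation}

We let the profile depend on the position $X$, the velocity $V$ and the time. Fix $N\ge1$ and put
\[
U(y;X,V,\tau)=\phi_K(y)+\sum_{j=1}^N\eps^{2j}u_j,\qquad
G(X,V,\tau)=\sum_{j=0}^{N-1}\eps^{2j}G_j,\qquad \int u_j\phi_K'\,dy=0 .
\]
Primes on functions of time denote $d/d\tau$. To a curve $X(\tau)$ we associate
\[
\Phi(x,\tau)=U(x-X;X,X',\tau),\qquad \cN(X)=X''-G(X,X',\tau),
\]
and we call $\cN(X)=0$ the \emph{effective equation}. Let $Z=\partial_X-\partial_y$ and $\cD=\partial_\tau+VZ+G\partial_V$. The chain rule gives $\Phi_\tau=\cD U+\cN U_V$, and hence
\begin{equation}\label{eq:res}
E(\Phi)=R+\eps^2\Big[\cN\,\partial_V\cD U+\Big(\frac d{d\tau}+\delta\Big)(\cN U_V)\Big].
\end{equation}
Here $d/d\tau$ is taken along the curve at fixed $x$, and
\[
R=-U_{yy}+f(U)+\eps^2\big[\cD^2U+\delta\cD U-(\sin(q(y+X))U_y)_y+b\sin(k(y+X)-\nu\tau)f(U)+\gamma\big].
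\]

The corrections $u_j$ do not decay in $y$, but their dependence on the state of the kink does. To express this, let $\cA$ be the algebra of finite sums of products $g(y)\,a$. Here $g$ is smooth with all derivatives bounded, and $a$ is a polynomial in $V,\delta,b,\gamma,\nu$ and in the sines and cosines of $qX$ and $kX-\nu\tau$. Let $\cA_0$ be the ideal obtained by taking every $g$ in the Schwartz class, and let
\[
\cA_1=\{u\in\cA:\ Zu\in\cA_0,\ \partial_Vu\in\cA_0\}.
\]

\begin{proposition}[Reduction to order $N$]\label{prop:cc}
There are unique $u_j\in\cA_1$ and $y$-independent $G_j\in\cA$ such that $R$ is $\eps^{2N+2}$ times a polynomial in $\eps^2$ with coefficients in $\cA_1$. The leading equation $X''=G_0$ is
\begin{equation}\label{eq:cc}
MX''+\delta MX'=-A(q)\cos qX-bA(k)\cos(kX-\nu\tau)+2\gamma,\qquad
A(q)=\frac{\pi q^2(q^2+2)}{6\sinh(\pi q/\sqrt2)} .
\end{equation}
If $\delta=b=\gamma=0$, then $G$ does not depend on $\tau$ and
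\begin{equation}\label{eq:rev}
G(2X_c-X,V)=-G(X,V)\qquad\text{whenever }\sin qX_c=-1 .
\end{equation}
\end{proposition}

\begin{proof}
Write $L_K=L_0-3(1-\phi_K^2)$ with $L_0=-\partial_y^2+2$. Suppose that $g$ has bounded derivatives of all orders and $\int g\phi_K'=0$. Substituting $u=L_0^{-1}g+\tilde u$ in $L_Ku=g$ gives $L_K\tilde u=3(1-\phi_K^2)L_0^{-1}g$. The right side is a Schwartz function orthogonal to $\phi_K'$. Hence there is exactly one bounded solution $u$ orthogonal to $\phi_K'$, and all its derivatives are bounded.

The algebra $\cA_1$ contains $\cA_0$, $\phi_K$ and the two modulations, the latter being annihilated by $Z$. It is preserved by $\partial_y$, $\partial_\tau$, $VZ$, $G_j\partial_V$ and $L_0^{-1}$. Since $\cD^2\phi_K=V^2\phi_K''-G\phi_K'$, the coefficient of $\eps^{2j}$ in $R$, for $1\le j\le N$, is
\[
L_Ku_j-G_{j-1}\phi_K'+S_j ,
\]
where $S_j$ involves only $u_1,\dots,u_{j-1}$ and $G_0,\dots,G_{j-2}$. By induction $S_j\in\cA_1$. Solvability forces $MG_{j-1}=\int S_j\phi_K'\,dy$, and $u_j\in\cA$ is then determined. The identity
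\[
u_j=L_0^{-1}\big[3(1-\phi_K^2)u_j+G_{j-1}\phi_K'-S_j\big]
\]
shows that $u_j\in\cA_1$.

At first order, using $f(\phi_K)=\phi_K''$,
\[
S_1=V^2\phi_K''-\delta V\phi_K'-(\sin(q(y+X))\phi_K')'+b\sin(k(y+X)-\nu\tau)\phi_K''+\gamma .
\]
Integration by parts gives \eqref{eq:cc} with $A(q)=\frac q2\int\cos(qy)\phi_K'^2\,dy$. This is the Fourier transform of $\sech^4$ evaluated in \cite{R1}.

Finally, let $\delta=b=\gamma=0$. The recursion then does not involve $\tau$. Replacing $U$ by $-U(-y;2X_c-X,V)$ and $G$ by $-G(2X_c-X,V)$ turns $R$ into $-R(-y;2X_c-X,V)$. Uniqueness gives \eqref{eq:rev}.
\end{proof}

The coefficients depend on $(X,\tau)$ only through $qX$ and $kX-\nu\tau$, so the construction respects \eqref{eq:sym}.

\begin{remark}
Equation \eqref{eq:cc} is the translation-only model of \cite{R1}, except that the drive and the bias appear there with the opposite signs. The difference amounts to a shift of time by half a period and to $\Gamma\mapsto-\Gamma$. It does not affect the criterion of \cite{R1}, which involves only $|\Gamma|$.
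\end{remark}

\subsection{Linearization and the area identity}

Let $X$ solve the effective equation with $|X'|\le C_0$. All higher derivatives of $X$ are then bounded. The linearizations of $\cN$, of $X\mapsto\Phi$ and of $E$ are
\begin{gather*}
\cL h=h''-G_Vh'-G_Xh,\qquad \cT h=(ZU)h+U_Vh',\\
P=\partial_t^2+\eta\partial_t-\partial_xF\partial_x+Q,\qquad Q=\lambda f'(\Phi).
\end{gather*}
Linearizing \eqref{eq:res} about $X$ gives the identity of differential operators
\begin{equation}\label{eq:PT}
P\cT=\eps^2(W_0+W_1\partial_\tau)\cL+ZR+R_V\partial_\tau ,
\end{equation}
where $W_1=U_V$ and $W_0=\partial_V\cD U+\cD U_V+\delta U_V$. By Proposition~\ref{prop:cc}, in $L^2(dx)$ and uniformly in $\tau$,
\begin{equation}\label{eq:sizes}
W_0=-\phi_K'(x-X)+O(\eps^2),\qquad W_1=O(\eps^2),\qquad ZR,\ R_V=O(\eps^{2N+2}).
\end{equation}
The formal adjoint of $P$ is $P^*=e^{\delta\tau}Pe^{-\delta\tau}$. The operator $\cL$ inherits this property to high order.

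\begin{lemma}[Area identity]\label{lem:area}
There is a function $J(\tau)=M+O(\eps^2)$, with bounded derivatives, such that the operator $Sh=(Jh')'+\delta Jh'-JG_Xh$ satisfies
\[
J\cL=S+O(\eps^{2N})\,\partial_\tau,\qquad S^*=e^{\delta\tau}Se^{-\delta\tau}.
\]
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle_x$ be the inner product of $L^2(dx)$, and put
\[
J=\langle ZU,\partial_V\cD U\rangle_x-\langle U_V,Z\cD U\rangle_x=M+O(\eps^2).
\]
Fix $\tau_0$. Let $h_1,h_2$ solve $\cL h=0$ with data $(1,0)$ and $(0,1)$ at $\tau_0$. Their Wronskian $w$ satisfies $w(\tau_0)=1$ and $w'=G_Vw$. The fields $v_i=\cT h_i$ have $\partial_\tau v_i=(Z\cD U)h_i+(\partial_V\cD U)h_i'$, so that
\[
\langle v_1,\partial_\tau v_2\rangle_x-\langle v_2,\partial_\tau v_1\rangle_x=Jw .
\]
The spatial part of $P$ is symmetric. Therefore
\[
\eps^2(\partial_\tau+\delta)(Jw)=\langle v_1,Pv_2\rangle_x-\langle v_2,Pv_1\rangle_x ,
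\]
and at $\tau_0$ the right side is $O(\eps^{2N+2})$ by \eqref{eq:PT} and \eqref{eq:sizes}. Thus $J'+(G_V+\delta)J=O(\eps^{2N})$, which is the first claim. The second follows from $Sh=e^{-\delta\tau}(e^{\delta\tau}Jh')'-JG_Xh$.
\end{proof}

\section{From reduced orbits to solutions of the field equation}\label{sec:lift}

\subsection{Hyperbolic orbits}

We write $\cL_X$ for $\cL$ when the curve must be specified. For $\kappa\ge1$, a solution $X$ is called \emph{$\kappa$-hyperbolic} if $\cL_X:W^{2,\infty}(\R)\to L^\infty(\R)$ has an inverse of norm at most $\kappa$. This is a quantitative form of exponential dichotomy \cite{Coppel}. It holds, with a single $\kappa$, for all orbits in a compact hyperbolic set of the stroboscopic map.

The contraction principle gives a constant $c_1>0$ with the following property.
\begin{enumerate}
\item[(N)] Let $\bar X$ be a curve with $|\bar X'|\le C_0$, $\|\cL_{\bar X}^{-1}\|\le\kappa$ and $\|\cN(\bar X)\|_\infty\le c_1/(2\kappa^2)$. Then exactly one solution $X$ satisfies $\|X-\bar X\|_{W^{2,\infty}}\le c_1/\kappa$. It is $2\kappa$-hyperbolic, and $\|X-\bar X\|_{W^{2,\infty}}\le2\kappa\|\cN(\bar X)\|_\infty$.
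\end{enumerate}
When (N) is used, the bound $C_0$ on the velocity is enlarged without comment.

\begin{lemma}\label{lem:L2}
Let $X$ be $\kappa$-hyperbolic, with $|X'|\le C_0$ and $\kappa^2\eps^{2N}$ sufficiently small. Then $\cL$ and $\tilde\cL=e^{\delta\tau}\cL e^{-\delta\tau}$ are invertible from $H^2(\R)$ to $L^2(\R)$, with inverses of norm at most $C\kappa^2$.
\end{lemma}

\begin{proof}
Let $\theta=c/\kappa$. Conjugation by $\exp(\theta\sqrt{1+(\tau-j)^2})$ changes $\cL$ by $O(\theta)$, so it preserves invertibility on $W^{2,\infty}$ when $c$ is small. Hence, for bounded $g$ supported in $[j,j+2]$, the function $h=\cL^{-1}g$ satisfies
\[
|h|+|h'|\le C\kappa e^{-\theta|\tau-j|}\|g\|_\infty .
\]
For $g\in L^2$ supported in $[j,j+1]$, solve the initial-value problem with zero data at $j$ and cut the solution off in $[j+1,j+2]$. The error is bounded by $C\|g\|_{L^2}$, so the same estimate holds with $\|g\|_{L^2}$ on the right. Summing over $j\in\Z$ with Young's inequality, and using the equation for $h''$, we obtain a right inverse of norm $C\kappa/\theta$. An $H^2$ solution of $\cL h=0$ lies in $W^{2,\infty}$, and so vanishes.

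By Lemma~\ref{lem:area}, $S$ is invertible with a bound $C\kappa^2$. The same is then true of $S^*$, and of $J\tilde\cL=S^*+O(\eps^{2N})(\partial_\tau-\delta)$.
\end{proof}

\subsection{The linearized wave operator}

In this subsection $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(dx\,dt)$, or to $L^2(dt)$ for functions of time alone. Functions are complex valued. We put $D=-i\partial_t$ and call the dual variable $\zeta$ the frequency.

The spectral gap of $L_K$ leaves a band of frequencies that belongs neither to the motion of the centre nor to the oscillations of the field. The coefficients of $P$ vary slowly, so they transfer almost nothing across this band, and its two sides can be estimated separately. The cutoff calculus used for this purpose is standard in semiclassical analysis \cite{Zworski}, and we derive the little that is needed.

\begin{proposition}[Space-time estimate]\label{prop:linear}
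Assume \textup{(H1)}, \textup{(H2)} and $N\ge r+1$. Let $X$ be $\kappa$-hyperbolic with $\kappa\le\eps^{-r}$ and $|X'|\le C_0$. If $\eps$ is small, then for each $g\in L^2(\R^2)$ the equation $Pv=g$ has a unique solution in $L^2(\R^2)$, and
\[
\|v\|_{H^1(\R^2)}\le\Lambda\|g\|,\qquad \Lambda=C\eps^{-3r-3}.
\]
\end{proposition}

\begin{proof}
We first prove the estimate for $v\in H^2(\R^2)$. Let $\psi=M^{-1/2}\phi_K'(x-X(\eps t))$ and $p=2r+3$.

\emph{Step 1: two preliminary bounds.} Let $\chi$ be smooth, with $\chi'$ supported in a compact set $I$, and let $\check\chi$ be the convolution kernel of $\chi(D)$. Then $s\check\chi(s)$ is a Schwartz function, and
\[
[\chi(D),Q]v(t)=\int\check\chi(s)\big(Q(t-s)-Q(t)\big)v(t-s)\,ds .
\]
Expand $Q(t-s)$ by Taylor's formula and use $|\partial_t^jQ|\le C_j\eps^j$. The term of order $j$, for $1\le j<p$, is a constant times $(\partial_t^jQ)\chi^{(j)}(D)v$. The remainder is bounded by Young's inequality. Hence
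\begin{equation}\label{eq:comm}
\|P\chi(D)v\|\le C\|Pv\|+C\eps\|\mathbf 1_I(D)v\|+C\eps^p\|v\| .
\end{equation}

Next, $F\ge1-\eps^2$ and $Q=f'(\phi_K(x-X))+O(\eps^2)$. The spectral gap of $L_K$ therefore gives, at each time,
\[
\int\big(F|v_x|^2+Q|v|^2\big)\,dx\ge\tfrac54\int|v|^2\,dx-\tfrac32|m|^2,\qquad m(t)=\langle v,\psi\rangle_x .
\]
If the frequencies of $v$ lie in $[-1,1]$, then $\|v_t\|\le\|v\|$, and the real part of $\langle Pv,v\rangle$ yields
\begin{equation}\label{eq:coer}
\|v\|^2\le4\|Pv\|\,\|v\|+6\|m\|^2 .
\end{equation}

\emph{Step 2: the intermediate band.} Suppose that the frequencies of $v$ lie in $\frac14\le|\zeta|\le1$. Since $(-\partial_xF\partial_x+Q)\psi=O(\eps^2)$ in $L^2(dx)$ and $\eta\le C\eps$, we have
\[
\|\langle v_{tt},\psi\rangle_x\|\le\|Pv\|+C\eps\|v\| .
\]
Also $v=H*_tv_{tt}$, where $H$ is a fixed Schwartz function whose Fourier transform equals $-\zeta^{-2}$ on the band. Because $\|\psi(t)-\psi(t-s)\|_{L^2(dx)}\le C\eps|s|$, the function $m$ differs from $H*\langle v_{tt},\psi\rangle_x$ by at most $C\eps\|v\|$ in norm. Now \eqref{eq:coer} gives $\|v\|\le C\|Pv\|$.

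Return to a general $v$. Choose compact sets
\[
\{\tfrac12\le|\zeta|\le\tfrac34\}=I_1\Subset I_2\Subset\dots\Subset I_{p+1}\subset\{\tfrac14\le|\zeta|\le1\},
\]
and cutoffs $\chi_i$ equal to $1$ on $I_i$ and supported in $I_{i+1}$. The bound just proved, applied to $\chi_i(D)v$, and \eqref{eq:comm} give
\[
\|\mathbf 1_{I_i}(D)v\|\le C\varrho+C\eps\|\mathbf 1_{I_{i+1}}(D)v\|,\qquad \varrho:=\|Pv\|+\eps^p\|v\| .
\]
After $p$ iterations, $\|\mathbf 1_{I_1}(D)v\|\le C\varrho$.

Take a smooth partition of unity $\chi_-+\chi_0+\chi_+=1$, with $\chi_0$ supported in $[-\frac34,\frac34]$ and $\chi_\pm$ supported in $\pm[\frac12,\infty)$. The derivatives of these functions are supported in $I_1$. By \eqref{eq:comm}, the corresponding parts of $v=v_-+v_0+v_+$ satisfy
\begin{equation}\label{eq:pieces}
\|Pv_-\|+\|Pv_0\|+\|Pv_+\|\le C\varrho .
\end{equation}

\emph{Step 3: high frequencies.} Every term of $P$ except the damping is symmetric. Hence
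\[
|\operatorname{Im}\langle Pv_\pm,v_\pm\rangle|=\eta\,|\langle Dv_\pm,v_\pm\rangle|\ge\tfrac12\eta\|v_\pm\|^2 ,
\]
and so $\|v_\pm\|\le C\eps^{-r-1}\varrho$. This step controls the shape mode and all the radiation at once.

\emph{Step 4: low frequencies.} Let $m=\langle v_0,\psi\rangle_x$. It lies in every Sobolev space, with $\|m\|\le\|v_0\|$ and $\|\partial_\tau m\|\le C\eps^{-1}\|v_0\|$. By Lemma~\ref{lem:L2} we may define
\[
h=\tilde\cL^{-1}m,\qquad w=e^{\delta\tau}\cT e^{-\delta\tau}h\in H^2(\R^2),
\]
and $\|h\|+\|h'\|+\|w\|\le C\kappa^2\|v_0\|$. Conjugate \eqref{eq:PT} by $e^{\delta\tau}$, which replaces $\partial_\tau$ by $\partial_\tau-\delta$. From \eqref{eq:sizes} and $\kappa^2\eps^{2N+2}\le\eps^3$ we obtain
\[
\|P^*w+\eps^2\sqrt M\,m\psi\|\le C\eps^3\|v_0\| .
\]
Since $\langle v_0,P^*w\rangle=\langle Pv_0,w\rangle$, it follows that
\[
\eps^2\|m\|^2\le C\kappa^2\|Pv_0\|\,\|v_0\|+C\eps^3\|v_0\|^2 .
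\]
Insert this in \eqref{eq:coer} and absorb the last term. With \eqref{eq:pieces}, the result is $\|v_0\|\le C\eps^{-2r-2}\varrho$.

\emph{Step 5: conclusion.} Adding the three parts and absorbing $\eps^p\|v\|$ gives $\|v\|\le C\eps^{-2r-2}\|Pv\|$. The identity
\[
\operatorname{Re}\langle Pv,v_t\rangle=\eta\|v_t\|^2-\tfrac12\iint Q_t|v|^2\,dx\,dt
\]
gives $\|v_t\|\le C\eta^{-1}(\|Pv\|+\|v\|)$. The real part of $\langle Pv,v\rangle$ then bounds $\|v_x\|$ in the same way. Thus $\|v\|_{H^1}\le\Lambda\|Pv\|$. The same argument proves this estimate for $P^*$, if in Step 4 we take $w=\cT\cL^{-1}m$.

Suppose only that $v$ and $Pv$ belong to $L^2$. Let $v_n=\chi_0(D/n)v$. Then $v_n\to v$ and $Pv_n\to Pv$ in $L^2$, because $\|[\chi_0(D/n),Q]\|=O(1/n)$. The equation shows that $v_n\in H^2$. So the estimate extends to $v$, and likewise for $P^*$. Consequently $P$ is injective with closed range. A function orthogonal to the range solves $P^*u=0$ and must vanish.
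\end{proof}

\subsection{Shadowing for all time}

The residual $R$ is bounded but does not decay. We therefore pass to uniformly local norms with slowly varying weights, a standard device on unbounded domains \cite{MS}. This costs a fixed power of $\eps$, which is recovered by taking $N$ large.

\begin{theorem}[Lifting of hyperbolic orbits]\label{thm:lift}
Assume \textup{(H1)}, \textup{(H2)} and $N\ge6r+4$, and let $\eps$ be sufficiently small. To every $\eps^{-r}$-hyperbolic solution $X$ of the effective equation with $|X'|\le C_0$ there corresponds an entire solution $\phi$ of \eqref{eq:pde} such that
\[
\sup_{t\in\R}\|(\phi-\Phi,\phi_t-\Phi_t)\|_{\mathcal E}\le C\eps^N .
\]
In particular, $|\phi(x,t)-\phi_K(x-X(\eps t))|\le C\eps^2$ for all $x$ and $t$. The map $X\mapsto\phi$ commutes with the symmetries \eqref{eq:sym}. If such orbits converge in $C^1_{\rm loc}$ to another such orbit, the corresponding states converge, locally uniformly in $t$.
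\end{theorem}

\begin{proof}
For $z\in\R^2$ let $\rho_z(x,t)=\exp(-\theta\sqrt{1+|(x,t)-z|^2})$, with $\theta=c/\Lambda$. Define
\[
\|g\|_{0,\rm ul}=\sup_z\|\rho_zg\|,\qquad \|v\|_{1,\rm ul}=\sup_z\|\rho_zv\|_{H^1(\R^2)} .
\]
The operator $\rho_zP\rho_z^{-1}-P$ is of first order, with coefficients $O(\theta)$. For small $c$, Proposition~\ref{prop:linear} and a Neumann series show that $Pv=g$ has a unique solution with $\rho_zv\in H^1$, and that
\begin{equation}\label{eq:weighted}
\|\rho_zv\|_{H^1}\le2\Lambda\|\rho_zg\| .
\end{equation}
This solution does not depend on $z$, since any two of the weights are comparable.

With $\phi=\Phi+v$, the field equation becomes
\[
Pv=-R-B(v),\qquad B(v)=\lambda(3\Phi v^2+v^3).
\]
Here $\|R\|_{0,\rm ul}\le C\theta^{-1}\eps^{2N+2}\le C\Lambda\eps^{2N+2}$. On each unit square $H^1$ embeds in $L^6$, and $\rho_z$ is comparable to a constant. Hence, for $v_1,v_2$ in the unit ball,
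\begin{equation}\label{eq:nonlin}
\|\rho_z(B(v_1)-B(v_2))\|\le C\big(\|v_1\|_{1,\rm ul}+\|v_2\|_{1,\rm ul}\big)\|\rho_z(v_1-v_2)\|_{H^1}.
\end{equation}
Since $\Lambda^3\eps^{2N+2}\le C\eps^{3r+1}$, the map $v\mapsto-P^{-1}(R+B(v))$ is a contraction of a ball $\|v\|_{1,\rm ul}\le c'/\Lambda$ of real functions. Its fixed point satisfies
\[
\|v\|_{1,\rm ul}\le C\Lambda^2\eps^{2N+2}\le C\eps^N,\qquad \|Pv\|_{0,\rm ul}\le C\eps^N .
\]
Multiply $v$ by a smooth cutoff of unit size in $(x,t)$. The product vanishes in the past and solves a linear wave equation with an $L^2$ source of norm at most $C\eps^N$. The energy inequality gives continuity in time and the bound in $\mathcal E$. The norms are invariant under translations, so uniqueness of the fixed point gives the statement about symmetries.

Finally, let $X_i\to X$, and mark the corresponding objects with the index $i$. Then
\[
P_i(v_i-v)=\big[R-R_i+(Q-Q_i)v+3\lambda(\Phi-\Phi_i)v^2\big]-\big[B_i(v_i)-B_i(v)\big].
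\]
After multiplication by $\rho_0$, the first bracket tends to zero in $L^2$ by dominated convergence. The second is absorbed by means of \eqref{eq:weighted} and \eqref{eq:nonlin}. Thus $\rho_0(v_i-v)\to0$ in $H^1$, and the local energy inequality gives convergence of the states.
\end{proof}

The theorem applies in particular to the usual CC equation, with no smallness condition on $\delta$, $b$ or $\gamma$.

\begin{corollary}[Validity of the translation-only reduction]\label{cor:cc}
Assume \textup{(H1)}, \textup{(H2)} and $\kappa\eps\le c$. For every $\kappa$-hyperbolic solution $\bar X$ of \eqref{eq:cc} with $|\bar X'|\le C_0$, there is an entire solution of \eqref{eq:pde} with
\[
\sup_{(x,t)\in\R^2}|\phi(x,t)-\phi_K(x-\bar X(\eps t))|\le C\kappa\eps^2 .
\]
The map $\bar X\mapsto\phi$ is injective and continuous, and it commutes with \eqref{eq:sym}. Hence, for fixed $\delta>0,b,\gamma,\nu$ and small $\eps$, every compact hyperbolic set of the stroboscopic map of \eqref{eq:cc} is topologically conjugate to an invariant set of the stroboscopic map of the field.
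\end{corollary}

\begin{proof}
Take $N=6r+4$. Since $G-G_0=O(\eps^2)$ together with its derivatives, (N) gives a $4\kappa$-hyperbolic solution $X$ of the effective equation within $C\kappa\eps^2$ of $\bar X$. Theorem~\ref{thm:lift} applies to it. The uniqueness in (N) and the Arzel\`a--Ascoli theorem show that $\bar X\mapsto X$ is equivariant and continuous in $C^1_{\rm loc}$.

By (N) applied to $G_0$, two distinct $\kappa$-hyperbolic solutions of \eqref{eq:cc} are at distance at least $c_1/\kappa$ in $W^{2,\infty}$. Their difference solves a linear second-order equation with bounded coefficients, so they are also at distance at least $1/(C\kappa)$ in $L^\infty$. When $\kappa\eps$ is small this is much larger than $\kappa\eps^2$, and the fields are distinct.
\end{proof}

\section{Separatrix splitting and chaotic dynamics}\label{sec:melnikov}

\subsection{Separatrices and Melnikov functions}

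Let $\mu=\delta+b+|\gamma|$ and $\Omega^2=qA(q)/M$, so that $\Omega_0=\eps\Omega$ is the pinning frequency. For $\mu=0$, equation \eqref{eq:cc} is a pendulum with saddles at the barriers $\xi_n=(\pi/2+2\pi n)/q$. The separatrices
\[
Y_\pm(\tau)=\xi_0\pm\frac4q\arctan e^{\Omega\tau}
\]
lead from $\xi_0$ to $\xi_{\pm1}$ through the midpoints $X_c^\pm=\xi_0\pm\pi/q$. We also put $Y_0\equiv\xi_0$. The Melnikov functions are
\begin{align}
\mathcal M_\pm(\tau_0)&=\int_\R Y_\pm'\big[-\delta MY_\pm'+2\gamma-bA(k)\cos(kY_\pm-\nu(\tau+\tau_0))\big]\,d\tau\notag\\
&=-\frac{8M\Omega\delta}{q^2}\pm\frac{4\pi\gamma}q\mp bA(k)\,I_\pm\cos(kX_c^\pm-\nu\tau_0).\label{eq:mel}
\end{align}
Here, with $\gd s=2\arctan e^s-\pi/2$ and $\alpha=\nu/\Omega=\omega/\Omega_0$,
\[
I_\pm=\frac2q\int_\R\sech s\,\cos\Big(\frac{2k}q\gd s\mp\alpha s\Big)\,ds .
\]
As a function of $\pm\alpha$ this is the Fourier transform of a nonzero, exponentially decaying function, so its zeros are isolated. For $k=q$, the identities $\cos(2\gd s)=2\sech^2s-1$ and $\sin(2\gd s)=2\sech s\tanh s$ give
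\[
I_\pm=\frac{2\pi\alpha^2}q\Big[\frac1{\cosh(\pi\alpha/2)}\pm\frac1{\sinh(\pi\alpha/2)}\Big],
\]
and $I_+$ is the amplitude computed in \cite{R1}.

The function $\mathcal M_\pm$ has simple zeros exactly when the quantity $\Delta_\pm$ below is positive. We require a margin of higher order:
\begin{equation}\label{eq:crit}
\Delta_\pm:=bA(k)|I_\pm|-\Big|\frac{8M\Omega\delta}{q^2}\mp\frac{4\pi\gamma}q\Big|\ \ge\ C_*\,\mu(\mu+\eps^2).
\end{equation}
We fix $N=12r+10$, and then choose $C_*$ large. Since $\Delta_\pm\le C\mu$, condition \eqref{eq:crit} forces $\mu+\eps^2\le C/C_*$. It therefore contains all the smallness assumptions used below.

\subsection{Single passages}

The damping may be far smaller than the corrections $\eps^{2j}G_j$. These corrections do not spoil the criterion, because by \eqref{eq:rev} they cannot split the separatrix on their own.

\begin{lemma}\label{lem:hop}
Assume \textup{(H1)}, \textup{(H2)} and \eqref{eq:crit} for one choice of sign. Then the effective equation has a $C\mu^{-2}$-hyperbolic solution $H_\pm$ with
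\[
\|H_\pm-Y_\pm(\cdot-\tau_\pm)\|_{W^{2,\infty}}\le C(\mu+\eps^2)
\]
for some $\tau_\pm$. It also has a $T$-periodic, $C$-hyperbolic solution $H_0$ within $C(\mu+\eps^2)$ of $\xi_0$.
\end{lemma}

\begin{proof}
The solution $H_0$ comes from (N), because $\partial_\tau^2-\Omega^2$ is invertible. Its periodicity follows from uniqueness.

Drop the index $\pm$. The unperturbed linearization at $Y$ is $\cL^0=\partial_\tau^2-\Omega^2+2\Omega^2\sech^2\Omega\tau$. As a map from $W^{2,\infty}$ to $L^\infty$ it is a compact perturbation of an invertible operator, and so is Fredholm of index zero. Its kernel is spanned by $Y'$, and its range is $\{g:\int gY'=0\}$. Hence the bordered operator
\begin{equation}\label{eq:border}
(h,s)\mapsto\Big(\cL^0h+sY',\ \int hY'\,d\tau\Big)
\end{equation}
is invertible. By the implicit function theorem, for each $\tau_0$ there is a unique small pair $(h,s)\in W^{2,\infty}\times\R$ with
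\begin{equation}\label{eq:LS}
(Y+h)''-G\big(Y+h,(Y+h)',\tau+\tau_0\big)+sY'=0,\qquad \int hY'\,d\tau=0 .
\end{equation}
It depends smoothly on $(\tau_0,\eps^2,\delta,b,\gamma)$, with bounds uniform in $\nu$, and it vanishes when $\eps=\mu=0$.

Suppose that $\mu=0$. Since $Y-X_c$ is odd, \eqref{eq:rev} shows that $(-h(-\tau),-s)$ also solves \eqref{eq:LS}. Thus $s=0$ for all small $\eps$. At $\eps=0$, integration of \eqref{eq:LS} against $Y'$ identifies the part of $s$ that is linear in $(\delta,b,\gamma)$. Together these facts give
\[
M\|Y'\|_{L^2}^2\,s(\tau_0)=\mathcal M(\tau_0)+O\big(\mu(\mu+\eps^2)\big)
\]
in the $C^1$ norm with respect to $\tau_0$.

By \eqref{eq:mel}, $\max\mathcal M\ge\Delta$ and $\min\mathcal M\le-\Delta$. Moreover $|\mathcal M'|\ge\nu\Delta/2$ wherever $|\mathcal M|\le\Delta/2$. For large $C_*$, therefore, $s$ has a zero $\tau_*$ with $|s'(\tau_*)|\ge c\Delta\ge c\mu^2$.

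The curves $X_{\tau_0}=(Y+h)(\cdot-\tau_0)$ satisfy $\cN(X_{\tau_0})=-s(\tau_0)Y'(\cdot-\tau_0)$. So $H=X_{\tau_*}$ is a solution. The derivative $w=\partial_{\tau_0}X_{\tau_0}$ at $\tau_*$ is bounded in $W^{2,\infty}$ and satisfies
\[
\cL_Hw=-s'(\tau_*)\,Y'(\cdot-\tau_*).
\]
Up to translation, $\cL_H$ is a small perturbation of $\cL^0$. By \eqref{eq:border}, any $g\in L^\infty$ can then be written as $\cL_Hh_1+s_1Y'(\cdot-\tau_*)$, with $\|h_1\|_{W^{2,\infty}}+|s_1|\le C\|g\|_\infty$. The function $h_1-s_1w/s'(\tau_*)$ is a preimage of $g$, of norm at most $C\mu^{-2}\|g\|_\infty$. Finally, $\cL_H$ is surjective and has index zero, so it is injective.
\end{proof}

\subsection{Concatenation of passages}

Let the set of steps $\Sigma\subset\{-1,0,1\}$ consist of $0$ and of those signs for which \eqref{eq:crit} holds. The space of \emph{walks} is
\[
\mathcal W=\{\mathbf n=(n_j)\in\Z^\Z:\ n_{j+1}-n_j\in\Sigma\},
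\]
with the product topology and the shift $(n_j)\mapsto(n_{j+1})$.

Let $\ell$ be a multiple of $T$, and fix a walk. By \eqref{eq:sym}, a translate $X_j$ of $H_{n_{j+1}-n_j}$ is a solution that stays within $C(\mu+\eps^2)$ of
\begin{equation}\label{eq:itin}
Y^{(j)}(\tau)=\frac{2\pi n_j}q+Y_{n_{j+1}-n_j}(\tau-\tau_j),\qquad \tau_j\in\big[(j+\tfrac12)\ell,\ (j+\tfrac12)\ell+T\big).
\end{equation}
This requirement determines the translate. It does not need $k/q$ to be rational.

\begin{lemma}\label{lem:glue}
Assume \textup{(H1)}, \textup{(H2)}, $\Sigma\ne\{0\}$ and $\ell\ge C\log(1/\mu)$. For each walk there is a $C\mu^{-2}$-hyperbolic solution $X_{\mathbf n}$ of the effective equation with
\[
|X_{\mathbf n}-Y^{(j)}|+|X_{\mathbf n}'-Y^{(j)\prime}|\le C(\mu+\eps^2)\qquad\text{on }[j\ell,(j+1)\ell],\quad j\in\Z .
\]
The map $\mathbf n\mapsto X_{\mathbf n}$ is continuous into $C^1_{\rm loc}$, and it carries the shift to translation of time by $\ell$.
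\end{lemma}

\begin{proof}
Near a saddle, $G_X\ge\Omega^2/2$ and $|G_V|\le\Omega/4$. If $h''-g_1h'-g_0h=g$ on $[a_1,a_2]$, with $g_0\ge\Omega^2/2$ and $|g_1|\le\Omega/4$, the maximum principle gives
\begin{equation}\label{eq:max}
|h(\tau)|\le2\Omega^{-2}\|g\|_\infty+|h(a_1)|e^{-\Omega(\tau-a_1)/2}+|h(a_2)|e^{-\Omega(a_2-\tau)/2}.
\end{equation}
On each unit interval the equation also bounds $h'$ and $h''$ in terms of $h$ and $g$.

Put $e_\ell=e^{-\Omega\ell/6}$. On $|\tau-j\ell|\le\ell/3$, both $X_{j-1}$ and $X_j$ are near the saddle $\xi_{n_j}$. By \eqref{eq:max}, their difference is $O(e_\ell)$ in $C^2$ on $|\tau-j\ell|\le2$. Take a smooth partition of unity $\vartheta_j=\vartheta_0(\cdot-j\ell)$, with $\vartheta_j$ supported in $[j\ell-1,(j+1)\ell+1]$ and with derivatives bounded independently of $\ell$. Set $\bar X=\sum_j\vartheta_jX_j$. Then $\|\cN(\bar X)\|_\infty\le Ce_\ell$, and the coefficients of $\cL_{\bar X}-\cL_{X_j}$ are $O(e_\ell)$ on the support of $\vartheta_j$.

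Let $h\in W^{2,\infty}$ solve $\cL_{\bar X}h=g$. By \eqref{eq:max}, $|h|+|h'|\le C(\|g\|_\infty+e_\ell\|h\|_\infty)$ on $|\tau-j\ell|\le2$. These intervals contain the supports of all the $\vartheta_j'$. Applying $\cL_{X_j}^{-1}$ to
\[
\cL_{X_j}(\vartheta_jh)=\vartheta_jg+\vartheta_j(\cL_{X_j}-\cL_{\bar X})h+[\cL_{X_j},\vartheta_j]h ,
\]
we obtain
\[
\|h\|_{W^{2,\infty}}\le C\mu^{-2}\big(\|g\|_\infty+e_\ell\|h\|_{W^{2,\infty}}\big).
\]
For $\ell\ge C\log(1/\mu)$ the last term can be absorbed.

The same estimate holds for the Dirichlet problem on $[-i\ell-2,i\ell+2]$, $i\in\mathbb N$. Indeed, near the two ends one uses \eqref{eq:max} with a zero boundary value. These finite problems are therefore uniquely solvable, and letting $i\to\infty$ shows that $\cL_{\bar X}$ is onto. Hence $\|\cL_{\bar X}^{-1}\|\le C\mu^{-2}$.

Now (N) yields a solution $X_{\mathbf n}$ within $C\mu^{-2}e_\ell\le\mu$ of $\bar X$. Its uniqueness gives the statement about the shift. If a sequence of walks converges, the curves $\bar X$ eventually agree on each compact interval. Uniqueness and the Arzel\`a--Ascoli theorem then give continuity.
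\end{proof}

\subsection{Symbolic dynamics for the field}

We can now combine the reduced symbolic dynamics with the lifting theorem.

\begin{theorem}[Chaotic kink motion in the field equation]\label{thm:main}
Fix $q,k>0$, $C_0$ and $r$. There are constants $C_*$ and $C$ with the following property. Assume \textup{(H1)}, \textup{(H2)} and \eqref{eq:crit} for at least one sign. Let $\ell\ge C\log(1/\mu)$ be a multiple of $T$. Then for every walk $\mathbf n\in\mathcal W$ the field equation \eqref{eq:pde} has an entire solution $\phi_{\mathbf n}$ such that
\begin{equation}\label{eq:track}
\sup_{x\in\R}\big|\phi_{\mathbf n}(x,t)-\phi_K\big(x-Y^{(j)}(\eps t)\big)\big|\le C(\mu+\eps^2),\qquad j\ell\le\eps t\le(j+1)\ell,\quad j\in\Z,
\end{equation}
with $Y^{(j)}$ as in \eqref{eq:itin}. The map $\mathbf n\mapsto(\phi_{\mathbf n},\partial_t\phi_{\mathbf n})|_{t=0}$ is a homeomorphism of $\mathcal W$ onto a subset of $\mathcal E$. It conjugates the shift to the time-$\ell/\eps$ map of \eqref{eq:pde}.
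\end{theorem}

\begin{proof}
Since $\mu\ge\delta\ge\eps^r$, the orbits of Lemma~\ref{lem:glue} are $\eps^{-2r-1}$-hyperbolic. Our choice $N=6(2r+1)+4$ allows us to apply Theorem~\ref{thm:lift} with $2r+1$ in place of $r$. This gives $\phi_{\mathbf n}$, the bound \eqref{eq:track}, continuity in $\mathbf n$ and the conjugacy relation.

At $t=j\ell/\eps$ the field is uniformly close to $\phi_K(x-\xi_{n_j})$, so it determines $n_j$. The state at $t=0$ determines the entire solution, and hence the map is injective. The integer $n_0$ can be read from the signs of $\phi_{\mathbf n}(\xi_{n_0}\pm\pi/q,0)$, so it is locally constant on the image. Each set of walks with given $n_0$ is compact. The inverse is therefore continuous.
\end{proof}

\begin{corollary}[Horseshoes and transport]
Under the hypotheses of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[(i)] If \eqref{eq:crit} holds for both signs, the time-$\ell/\eps$ map of the field has a compact invariant set on which it is conjugate to the full shift on two symbols. Its topological entropy there is $\log2$, and periodic solutions are dense in the set.
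\item[(ii)] If $k/q$ is an integer, one sign suffices. Modulo translation by $2\pi/q$, the dynamics of the solutions $\phi_{\mathbf n}$ is the full shift on $\Sigma$.
\item[(iii)] Every number in $\frac{2\pi\eps}{q\ell}\,[\min\Sigma,\max\Sigma]$ is the mean velocity of the kink in some entire solution.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take the walks with values in $\{0,1\}$. For (ii), translation by $2\pi/q$ is a symmetry by \eqref{eq:sym}, and it corresponds to $(n_j)\mapsto(n_j+1)$. For (iii), choose a walk with the required limit of $n_j/j$ and use \eqref{eq:track}.
\end{proof}

\begin{remark}[The criterion in physical parameters]
Multiplied by $\eps_1$, condition \eqref{eq:crit} becomes
\[
\eps_2A(k)|I_\pm|\ \ge\ \Big|\frac{8M\eta\Omega_0}{q^2}\mp\frac{4\pi\Gamma}q\Big|+C_*\,\eps_1\mu(\mu+\eps_1),\qquad
\mu=\frac\eta{\sqrt{\eps_1}}+\frac{\eps_2+|\Gamma|}{\eps_1}.
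\]
The criterion of \cite{R1} is $\eps_2A(k)|I_+|>8M\eta\Omega_0/q^2+4\pi|\Gamma|/q$. If it holds with any fixed relative margin, then our condition holds as soon as $\mu$ and $\eps_1$ are small. No relation between these two limits is needed apart from (H2). The whole influence of the shape mode and of the radiation on the criterion lies in the last term, which has relative order $\mu+\eps_1$.
\end{remark}

\section{Conclusions}\label{sec:concl}

The chaos predicted by the collective-coordinate model is a property of the $\phi^4$ field on the line. Above the Melnikov threshold, up to a margin of higher order, the kink can be made to follow any admissible itinerary through the pinning landscape. The mechanism is a separation of frequencies. The spectral gap of the kink isolates the motion of its centre from the oscillations of the field. Below the gap, invertibility comes from the hyperbolicity of the reduced orbit. Above it, a damping of any polynomial size is enough.

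The results have three limitations. First, they are asymptotic. We have not evaluated the constants, and we make no claim about particular values such as those simulated in \cite{R1}. Second, the criterion is proved to be sufficient only, and the invariant sets are not shown to attract. Third, the driving frequency is comparable to the pinning frequency, and the damping obeys (H2). The undamped equation, the regime of exponentially small splitting and driving at the shape-mode frequency are not covered. The last of these would require the shape mode to be kept as a dynamical variable in the effective equation.

\end{document}
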